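# On the Polynomial Ring over a Goldie Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over every countable field $k$ there is a commutative Goldie algebra whose polynomial ring is not Goldie. Such algebras were known to exist for finite $k$ and not to exist for uncountable $k$, so this settles the remaining case, which includes characteristic zero. More generally, for every finitely generated field extension $E$ of $k$, we construct a one-dimensional local $k$-algebra $A$ such that $A\otimes_kF$ is Goldie exactly when $E$ does not embed in the field $F$. Hence the Goldie property can be lost at any prescribed number of indeterminates. As an application, we obtain one-dimensional local domains $R$ such that $R[X_1,\ldots,X_n]$ is a Mori domain while $R[X_1,\ldots,X_{n+1}]$ is not even $v$-coherent.

## 0. Introduction

Rings and algebras are commutative with identity, and local rings need not be Noetherian. A ring satisfies *acc⊥* if it has the ascending chain condition on annihilator ideals. It is a *Goldie ring* if, in addition, it has finite uniform dimension, that is, it contains no infinite direct sum of nonzero ideals. If $k\subset F$ are fields and $M$ is a vector space or an algebra over $k$, we write $M_F=M\otimes_kF$.

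Shock [11] proved that finite uniform dimension passes from $A$ to $A[X]$. Camillo and Guralnick [3] proved the same for acc⊥, provided $A$ is an algebra over an uncountable field. In 1990, Kerr [7] constructed a Goldie ring of characteristic two whose polynomial ring is not Goldie. In 2001, Antoine and Cedó [1] extended her construction to all finite fields. For the condition acc⊥ taken alone, Roitman [10] found counterexamples over every countable field. Cedó and Herbera [4] then showed that acc⊥ may hold in $n$ indeterminates and fail in $n+1$. To our knowledge, however, no Goldie counterexample containing an infinite field has been found. This leaves the following question: *If $A$ is a Goldie algebra over a countably infinite field, such as $\mathbb Q$, must $A[X]$ be Goldie?*

A parallel problem concerns Mori domains, that is, domains with the ascending chain condition on integral divisorial ideals [2]. Roitman developed their connection with acc⊥ in [9]. He proved in [10] that there is a Mori domain $R$ containing a given field $k$, with $R[X]$ not Mori, if and only if $k$ is countable. Gabelli and Picozza [6] later pointed out that the case of $t$-dimension one was undecided. Thus one may ask: *Is the polynomial ring over a one-dimensional Mori domain a Mori domain?*

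We answer both questions in the negative. In Section 1, we show that the Goldie property of $A_F$ can detect whether $F$ contains a given finitely generated extension of $k$ (Theorem 1.1). It follows that, over every countable field and for every $n\ge0$, there is an algebra $A$ such that $A[X_1,\ldots,X_m]$ is Goldie exactly when $m\le n$ (Corollary 1.8). These algebras have Krull dimension one and uniform dimension two, and neither value can be lowered. In Section 2, we obtain the corresponding result for one-dimensional local Mori domains (Theorem 2.1).

The use of countability to defeat every specialization of the indeterminates goes back to [10] and [4], and the idea of passing from annihilators to divisorial ideals is Roitman's. The additional point here is to confine the failure of acc⊥ to a one-dimensional ideal, modulo which the algebra embeds in an Artinian ring. A pullback then makes the uniform dimension finite.

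## 1. Scalar extensions of a Goldie algebra

We first recall some facts on uniform dimension. A nonzero ideal is *uniform* if any two nonzero ideals contained in it have nonzero intersection. An ideal is *essential* if it has nonzero intersection with every nonzero ideal. A ring has uniform dimension $s$ if some direct sum of $s$ uniform ideals is essential. This dimension is unchanged by localization at a set of non-zerodivisors.

The main result of the paper is the following.

**Theorem 1.1.** *Let $E$ be a finitely generated field extension of a field $k$. Assume that $k$ is countable or that $E$ is algebraic over $k$. Then there is a local $k$-algebra $A$ of Krull dimension one such that, for every field extension $F$ of $k$:*

1. *$A_F$ has uniform dimension two;*
2. *$A_F$ is Goldie if and only if there is no $k$-embedding of $E$ in $F$.*

We prepare the proof with six lemmas. A *ladder* in a ring is a pair of sequences $(a_i)_{i\ge1}$, $(b_i)_{i\ge1}$ such that
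$$a_ib_j=0\quad\text{for } i<j,\qquad a_jb_j\ne0\quad\text{for all } j.$$
Restricting a ladder to an infinite set of indices gives a ladder. The first lemma is standard.

**Lemma 1.2.** *A ring satisfies acc⊥ if and only if it contains no ladder. Consequently, acc⊥ passes to subrings, to finite products, and to localizations at sets of non-zerodivisors.*

**Proof.** The map $I\mapsto\operatorname{Ann}(I)$ is an order-reversing involution on annihilator ideals. So acc⊥ is equivalent to the descending chain condition on these ideals. A ladder gives the strictly descending chain $\operatorname{Ann}(a_1,\ldots,a_j)$. Conversely, let $I_1\supsetneq I_2\supsetneq\cdots$ be annihilator ideals. Choose $b_j\in I_j\setminus I_{j+1}$ and $a_j\in\operatorname{Ann}(I_{j+1})$ with $a_jb_j\ne0$. These elements form a ladder.

The assertion on subrings is now clear. For a finite product, restrict a ladder to infinitely many indices for which one fixed component of $a_jb_j$ is nonzero. For a localization, clear denominators. ◇

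We now fix $k$ and $E$ as in Theorem 1.1. Write $E=k(e_1,\ldots,e_r)$ with $r\ge1$, and put $e=(1,e_1,\ldots,e_r)$. Let $P_d$ be the space of forms of degree $d$ in $k[Z_0,\ldots,Z_r]$.

If $k$ is countable, let $q_1,q_2,\ldots$ list all forms of positive degree that do not vanish at $e$. If $k$ is uncountable, put $q_i=Z_0$ for all $i$. In both cases, set
$$p_i=q_1\cdots q_i,\qquad d_i=\deg p_i.$$
Then $p_i(e)\ne0$ and $d_i\ge i$.

Let $V_i$ be the space of $k$-linear maps $P_{d_i}\to k$ that kill every form vanishing at $e$. Let $Y_i$ be the dual space of $P_{d_i-1}$. Put $V=\bigoplus_{i\ge1}V_i$ and $Y=\bigoplus_{i\ge1}Y_i$. An element $\xi\in V_F$ is thus a family of $k$-linear maps $\xi_i:P_{d_i}\to F$, almost all zero, each of which kills the forms vanishing at $e$.

Define linear maps $\partial_0,\ldots,\partial_r:V\to Y$ and a symmetric bilinear form $\beta$ on $V$ by
$$(\partial_j\xi)_i(f)=\xi_i(Z_jf),\qquad \beta(\xi,\eta)=\sum_i\xi_i(p_i)\,\eta_i(p_i).$$
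We keep the same symbols for their extensions to $F$. If $\xi\ne0$, then $\partial_j\xi\ne0$ for some $j$.

For $0\ne c\in F^{r+1}$, let $V(c)$ be the space of all $\xi\in V_F$ such that each $\xi_i$ is a scalar multiple of the evaluation $f\mapsto f(c)$. This space is unchanged when $c$ is multiplied by a nonzero scalar.

**Lemma 1.3.** *Let $\xi,\eta\in V_F$ be nonzero. The following statements are equivalent.*

*(i) $\partial_j\xi\otimes\partial_l\eta=\partial_l\xi\otimes\partial_j\eta$ in $Y_F\otimes_FY_F$ for all $j,l$.*

*(ii) $\xi,\eta\in V(c)$ for some $c\neq0$.*

*In this case, each of $\xi$ and $\eta$ determines $c$ up to a scalar.*

**Proof.** If $0\neq\xi\in V(c)$, there is a nonzero $y\in Y_F$ with $\partial_j\xi=c_jy$ for all $j$. This gives (ii)⇒(i) and the last assertion.

Assume (i). Choose $l$ with $\partial_l\eta\ne0$ and a linear form $\theta$ on $Y_F$ with $\theta(\partial_l\eta)=1$. Put $c_j=\theta(\partial_j\eta)$, so that $c_l=1$. Applying $1\otimes\theta$ to (i) gives $\partial_j\xi=c_j\partial_l\xi$ for all $j$. In particular, $\partial_l\xi\neq0$. Substituting in (i), we also get $\partial_j\eta=c_j\partial_l\eta$.

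Thus $\xi_i(Z_jf)=c_j\xi_i(Z_lf)$ for all $f\in P_{d_i-1}$. Replacing the factors of a monomial $\mu$ of degree $d_i$ by $Z_l$, one at a time, we obtain $\xi_i(\mu)=\mu(c)\,\xi_i(Z_l^{d_i})$. Hence $\xi\in V(c)$, and likewise $\eta\in V(c)$. ◇

The hypothesis on $k$ and $E$ enters through the next lemma.

**Lemma 1.4.** *Assume that $E$ has no $k$-embedding in $F$, and let $0\ne c\in F^{r+1}$. Then there is an integer $N$ such that $\xi_i(p_i)=0$ for all $\xi\in V(c)$ and all $i>N$. In particular, $\beta$ has rank at most $N$ on $V(c)$.*

**Proof.** Suppose first that some form $f$ satisfies $f(e)=0$ and $f(c)\ne0$. Choose $l$ with $c_l\ne0$. If $d_i\ge\deg f$, the form $fZ_l^{d_i-\deg f}$ is killed by $\xi_i$ but not by evaluation at $c$. Hence $\xi_i=0$ for every $\xi\in V(c)$, and we are done.

We may therefore assume that every form vanishing at $e$ vanishes at $c$. We claim that $E$ is not algebraic over $k$. Otherwise, the homogenized minimal polynomials of the $e_j$ vanish at $c$, which forces $c_0\ne0$. Then $e_j\mapsto c_j/c_0$ defines a $k$-homomorphism from the field $E=k[e_1,\ldots,e_r]$ to $F$, a contradiction. It follows that $k$ is countable.

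If the same forms vanished at $e$ and at $c$, then $c_0\neq 0$ and $e_j\mapsto c_j/c_0$ would again define an embedding of $E$. So some form vanishes at $c$ but not at $e$. It equals $q_N$ for some $N$, and then $p_i(c)=0$ for all $i\ge N$. ◇

Next we turn these data into an algebra. Let $Y'$ be a second copy of $Y$, with $y'\in Y'$ corresponding to $y\in Y$. Let $L$ be the quotient field of the symmetric algebra $\operatorname{Sym}_k(Y\oplus Y')$. For every $F$, the ring $L_F$ is a localization of $\operatorname{Sym}_F(Y_F\oplus Y'_F)$, and hence is a domain.

Let $Q$ be the quotient of $L[S_0,\ldots,S_r,T_0,\ldots,T_r]$ by the ideal generated by all monomials of degree three and by the elements
$$S_jT_j\quad(0\le j\le r),\qquad S_jT_l+S_lT_j\quad(j<l).$$
Then $Q=L\oplus Q_1\oplus Q_2$ is a finite-dimensional graded $L$-algebra. A basis of $Q_2$ consists of the $S_jS_l$ and $T_jT_l$ with $j\le l$, together with the $S_jT_l$ with $j<l$.

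Put $W=V\oplus V$, and consider the injective $k$-linear map
$$\phi:W\to Q_1,\qquad \phi(\xi,\eta)=\sum_j(\partial_j\xi)S_j+\sum_j(\partial_j\eta)'\,T_j.$$
We define a graded $k$-algebra $B=B_0\oplus B_1\oplus B_2$ by
$$B_0=k,\qquad B_1=W,\qquad B_2=Q_2\oplus k\varepsilon,$$
where $\varepsilon$ is a new symbol. Products of degree at least three are zero. The product of $w=(\xi,\eta)$ and $\tilde w=(\tilde\xi,\tilde\eta)$ is
$$w\tilde w=\phi(w)\phi(\tilde w)+\big(\beta(\xi,\tilde\eta)+\beta(\tilde\xi,\eta)\big)\varepsilon .$$
The map $\pi:B\to Q$ that is the identity on $k$ and on $Q_2$, equals $\phi$ on $W$, and kills $\varepsilon$ is a $k$-algebra homomorphism. Its kernel is $k\varepsilon$.

**Lemma 1.5.** *Let $F$ be a field extension of $k$.*

1. *If $\xi,\eta\in V(c)$, then $(\xi,0)(0,\eta)=\beta(\xi,\eta)\varepsilon$ in $B_F$.*
2. *If $w,\tilde w\in W_F$ are nonzero and $w\tilde w=0$ in $B_F$, then, for some $c$, one of them lies in $V(c)\oplus0$ and the other in $0\oplus V(c)$.*

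**Proof.** For any $\xi,\eta\in V_F$ we have
$$\phi(\xi,0)\,\phi(0,\eta)=\sum_{j<l}\big((\partial_j\xi)(\partial_l\eta)'-(\partial_l\xi)(\partial_j\eta)'\big)S_jT_l .$$
Multiplication embeds $Y_F\otimes_FY'_F$ in $L_F$. So this element is zero exactly when the equations in Lemma 1.3(i) hold. This proves (1).

For (2), write $w=(\xi,\eta)$ and $\tilde w=(\tilde\xi,\tilde\eta)$. The terms in $S_jS_l$ give
$$\Big(\sum_j(\partial_j\xi)S_j\Big)\Big(\sum_j(\partial_j\tilde\xi)S_j\Big)=0$$
in the domain $L_F[S_0,\ldots,S_r]$. Hence $\xi=0$ or $\tilde\xi=0$. Similarly, $\eta=0$ or $\tilde\eta=0$. Since $w$ and $\tilde w$ are nonzero, we may assume, after exchanging them, that $w=(\xi,0)$ and $\tilde w=(0,\tilde\eta)$. Now Lemma 1.3 applies. ◇

Suppose for a moment that $E\subset F$. Evaluation at $e$ on $P_{d_i}$ is then a nonzero element $v_i$ of $(V_i)_F$, and the $v_i$ form a basis of $V(e)$. Put $x_i=(v_i,0)$ and $y_i=(0,v_i)$. By Lemma 1.5(1), the following relations hold in $B_F$:
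$$x_iy_j=0\quad(i\ne j),\qquad x_iy_i=p_i(e)^2\varepsilon\ne0. \tag{1}$$
The next lemma shows that $B_F$ has a ladder only when these elements are available.

**Lemma 1.6.** *The ring $B_F$ satisfies acc⊥ if and only if $E$ has no $k$-embedding in $F$.*

**Proof.** If $E$ embeds in $F$, then (1) gives a ladder.

Assume that $E$ does not embed in $F$, and suppose that $(a_i),(b_i)$ is a ladder in $B_F$. After discarding the first index, all its terms are zerodivisors, so their components of degree zero vanish. The products $a_ib_j$ then depend only on the components of degree one. We may thus assume that all $a_i$ and $b_i$ are nonzero elements of $W_F$.

Apply Lemma 1.5(2) to $a_1b_2=0$. We treat the case $a_1\in V(c)\oplus0$, the other being symmetric. By Lemma 1.5(2) and the uniqueness in Lemma 1.3, the relations $a_1b_j=0$ give $b_j\in0\oplus V(c)$ for all $j\ge2$, with this same $c$. The relations $a_ib_{i+1}=0$ then give $a_i\in V(c)\oplus0$ for all $i$.

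For $i,j\ge 2$, write $a_i=(\xi^{(i)},0)$ and $b_j=(0,\eta^{(j)})$. By Lemma 1.5(1),
$$a_ib_j=\beta(\xi^{(i)},\eta^{(j)})\,\varepsilon .$$
The infinite matrix $\big(\beta(\xi^{(i)},\eta^{(j)})\big)_{i,j\ge2}$ is therefore triangular with nonzero diagonal entries. So $\beta$ has infinite rank on $V(c)$, contrary to Lemma 1.4. ◇

The algebra $B$ has infinite uniform dimension, since every $k$-subspace of $B_2$ is an ideal. We correct this by enlarging $B$.

Let $\Lambda=Q\oplus\operatorname{Hom}_L(Q,L)$ be the trivial extension of $Q$ by its dual module, so that the second summand is an ideal of square zero. For every field $\Omega\supset L$, the ring $\Lambda\otimes_L\Omega$ is local Artinian with one-dimensional socle. Indeed, the dual module is faithful, so the socle consists of the linear forms that vanish on the maximal ideal of $Q\otimes_L\Omega$. Set
$$A=\{(b,f)\in B\times\Lambda[[t]]\ :\ \pi(b)=f(0)\}.$$

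**Lemma 1.7.** *The ring $A$ is local of Krull dimension one. For every field $F\supset k$, the ring $A_F$ has uniform dimension two, and it satisfies acc⊥ if and only if $B_F$ does.*

**Proof.** Reducing $f$ modulo the maximal ideal of $\Lambda$ maps $A$ onto $k+tL[[t]]$, with nilpotent kernel. The latter ring is a one-dimensional local domain, which proves the first assertion.

The ring $O=L[[t]]\otimes_kF$ embeds in $L_F[[t]]$, so it is a domain. Let $\Omega$ be its quotient field, and put
$$C=\Lambda[[t]]\otimes_kF=\Lambda\otimes_LO.$$
Since $C$ is free over $O$, the ring $\Lambda\otimes_L\Omega$ is a localization of $C$ at non-zerodivisors. Hence $C$ satisfies acc⊥ and has uniform dimension one. Also, $t$ is a non-zerodivisor of $C$.

The map $b\mapsto(b,\pi(b))$ embeds $B$ in $A$, so that
$$B_F\subset A_F\subset B_F\times C.$$
The assertion on acc⊥ now follows from Lemma 1.2.

Finally, consider the ideals $I_1=F\varepsilon\times0$ and $I_2=0\times tC$ of $A_F$. The first is the kernel of $A_F\to C$. It is uniform because it has dimension one over $F$. If $f,g\in tC$ are nonzero, there are $u,v\in C$ with $uf=vg\ne0$. Then $(0,tu)(0,f)=(0,tv)(0,g)\ne0$, so $I_2$ is uniform. If $a\in A_F\setminus I_1$, then $(0,t)a$ is a nonzero element of $I_2$. Hence $I_1\oplus I_2$ is essential. ◇

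**Proof of Theorem 1.1.** The algebra $A$ has the required properties by Lemmas 1.6 and 1.7. ◇

**Corollary 1.8.** *Let $k$ be a countable field and $n\ge0$. There is a local $k$-algebra $A$, of Krull dimension one and uniform dimension two, such that $A[X_1,\ldots,X_m]$ is Goldie if and only if $m\le n$.*

**Proof.** Take $E$ purely transcendental of degree $n+1$, and let $F=k(X_1,\ldots,X_m)$. The ring $A_F$ is a localization of $A[X_1,\ldots,X_m]$ at non-zerodivisors, so one is Goldie exactly when the other is. Moreover, $E$ embeds in $F$ over $k$ if and only if $m>n$. ◇

Together with the results of Shock [11] and Camillo–Guralnick [3] quoted in the introduction, this answers our first question for every field.

**Corollary 1.9.** *For a field $k$, the following statements are equivalent.*

*(i) $A[X]$ is Goldie for every commutative Goldie $k$-algebra $A$.*

*(ii) $k$ is uncountable.* ◇

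**Remark 1.10.** (1) Both dimensions in Corollary 1.8 are the least possible. Faith [5] proved that a Goldie ring of uniform dimension one has an Artinian total quotient ring. By [5, Theorem 2], the same conclusion holds for a Goldie ring if every element of the Jacobson radical of its total quotient ring has essential annihilator. This applies in Krull dimension zero, where these elements are nilpotent. In either case $A[X_1,\ldots,X_m]$ embeds in a Noetherian ring, and so it is Goldie by [11].

(2) The hypothesis of Theorem 1.1 is necessary, by a specialization argument of the kind used in [3]. Let $k$ be uncountable, with algebraic closure $\bar k$, and let $A$ be a $k$-algebra with $A_{\bar k}$ Goldie. We show that $A_E$ is Goldie for every finitely generated $E$. This rules out the conclusion of Theorem 1.1 when $E$ is not algebraic.

First, $A$ has finite uniform dimension. So does $A_E$ by [11], since it is a finite free module over some $A_{k(X_1,\ldots,X_m)}$. Next, suppose that $A_E$ has a ladder, and fix a $k$-basis of $A$. Let $\Gamma\subset E$ be the $k$-algebra generated by the coordinates of all $a_j$ and $b_j$, and by the inverse of one nonzero coordinate of each $a_jb_j$. Then $\Gamma$ has countable dimension over the uncountable field $k$, so its residue fields at maximal ideals are algebraic over $k$. Any $k$-homomorphism $\Gamma\to\bar k$ now yields a ladder in $A_{\bar k}$, a contradiction.

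**Example 1.11.** Let $k=\mathbb Q$, $E=\mathbb Q(X)$, and $e=(1,X)$. Then $V_i=\mathbb Q^{d_i+1}$, and $\partial_0$ and $\partial_1$ delete the last and the first coordinate, respectively. We have $v_i=(1,X,\ldots,X^{d_i})$, so the elements $x_i,y_i$ lie in $A[X]$, and $x_iy_i=p_i(1,X)^2\varepsilon$. Substituting any algebraic number for $X$ kills all but finitely many of these products. The ring $A_F$ is Goldie for every algebraic extension $F$ of $\mathbb Q$, while $A[X]$ is not. ◇

**Example 1.12.** Let $k=\mathbb R$ and $E=\mathbb C$. Then $A[X_1,\ldots,X_m]$ is Goldie for every $m$, but $A\otimes_{\mathbb R}\mathbb C$ is not. ◇

## 2. Application: polynomial rings over one-dimensional Mori domains

For subsets $H$ and $M$ of a field, let $(H:M)$ be the set of elements $g$ of that field with $gM\subset H$. For a nonzero fractional ideal $I$ of a domain $D$, put $I^{-1}=(D:I)$ and $I_v=(I^{-1})^{-1}$. A divisorial fractional ideal is *$v$-finite* if it equals $I_v$ for some finitely generated $I$. The domain $D$ is *$v$-coherent* if $I^{-1}$ is $v$-finite for every nonzero finitely generated $I$.

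We use the following standard criterion (see [2]). A domain $D$ is Mori if and only if every subset $M\subset D$ containing a nonzero element has a finite subset $M_0$ with $(D:M_0)=(D:M)$. In particular, Mori domains are $v$-coherent. The criterion also shows that the intersection of two Mori subrings of a field is Mori.

**Theorem 2.1.** *Let $k$ be a countable field and $n\ge0$. There is a one-dimensional local domain $R$ containing $k$ such that $R[X_1,\ldots,X_m]$ is a Mori domain for $m\le n$ and is not $v$-coherent for $m>n$.*

Let $B=k\oplus W\oplus B_2$ be the algebra of Section 1 for $E=k(X_1,\ldots,X_{n+1})$ and $e=(1,X_1,\ldots,X_{n+1})$. Let $K$ be the quotient field of $\operatorname{Sym}_k(W)$, and let $U\subset\operatorname{Sym}^2_k(W)$ be the kernel of the multiplication map $\operatorname{Sym}_k^2(W)\to B_2$. We take
$$R=k+Ut+t^2K[[t]].$$
An element of $R$ with nonzero constant term is a unit of $R$. Every nonzero prime ideal contains some $t^NK[[t]]$, and hence contains $Ut+t^2K[[t]]$. Thus $R$ is a one-dimensional local domain.

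Fix $m$, and write $\mathbf X=(X_1,\ldots,X_m)$ and $F=k(\mathbf X)$. The ring $\Sigma=\operatorname{Sym}_F(W_F)$ is a graded factorial domain with quotient field $K(\mathbf X)$. In this section, products of elements of $W_F$ are taken in $\Sigma$. Such a product lies in $U_F$ exactly when the corresponding product in $B_F$ is zero. Since independent linear forms are coprime, we have:

$(*)$ *If $a,b\in W_F$ are linearly independent over $F$, and $g\in K(\mathbf X)$ satisfies $ga,gb\in\Sigma_2$, then $g\in W_F$.*

Put
$$R^*=F+U_Ft+t^2K(\mathbf X)[[t]].$$
The fields $K$ and $F$ are linearly disjoint over $k$, so $F\cap K[\mathbf X]=k[\mathbf X]$ and $U_F\cap K[\mathbf X]=U[\mathbf X]$. Comparing the coefficients of $1$ and $t$, we obtain
$$R[\mathbf X]=R^*\cap K[[t]][\mathbf X]. \tag{2}$$

**Lemma 2.2.** *If $m\le n$, then every subset $N$ of $K(\mathbf X)$ has a finite subset $N_0$ with $(U_F:N_0)=(U_F:N)$.*

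**Proof.** Otherwise we can choose, inductively, $a_j\in N$ and $b_j\in K(\mathbf X)$ such that
$$a_ib_j\in U_F\quad(i<j),\qquad a_jb_j\notin U_F.$$
These conditions show that $a_j$ is not an $F$-linear combination of the earlier $a_i$, and that $b_j$ is not an $F$-linear combination of the later $b_i$. So each of the two sequences is linearly independent over $F$.

Multiply all $a_i$ by a suitable nonzero element of $K(\mathbf X)$ and all $b_j$ by its inverse, so that $a_1$ and $a_2$ become coprime elements of $\Sigma$. For $j\ge3$, the products $a_1b_j$ and $a_2b_j$ are nonzero quadratic forms. Hence $b_j\in\Sigma$, the elements $a_1,a_2,b_j$ are homogeneous, and
$$\deg a_1=\deg a_2=2-\deg b_j.$$
This degree is not $0$, because $a_1,a_2$ are independent. It is not $2$, because $b_3,b_4$ are independent. Thus $b_j\in W_F$ for all $j\ge3$.

For $i\ge3$, we apply $(*)$ to $b_{i+1}$ and $b_{i+2}$ and get $a_i\in W_F$. Therefore $(a_i)_{i\ge3}$, $(b_i)_{i\ge3}$ is a ladder in $B_F$. This contradicts Lemma 1.6. ◇

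**Lemma 2.3.** *If $m\le n$, then $R^*$ is a Mori domain.*

**Proof.** We check the criterion for a subset $M\subset R^*$ containing a nonzero element. Dividing by an element of least order in $t$, we are reduced to a set $M$ with $1\in M\subset K(\mathbf X)[[t]]$. If this set lies in $R^*$, take $M_0=\{1\}$.

Otherwise choose $h\in M\setminus R^*$. Write $M(0)$ for the set of constant terms of the elements of $M$. By Lemma 2.2, there is a finite set $M_0\subset M$, containing $1$ and $h$, with $(U_F:M_0(0))=(U_F:M(0))$.

Let $g\in(R^*:M_0)$. Then $g\in R^*$, and $g$ is not a unit of $R^*$, since $gh\in R^*$ and $h\notin R^*$. So $g=g_1t+g_2t^2+\cdots$, with $g_1M_0(0)\subset U_F$. It follows that $g_1M(0)\subset U_F$, that is, $gM\subset R^*$. ◇

**Lemma 2.4.** *If $m>n$, then $D=R[\mathbf X]$ is not $v$-coherent.*

**Proof.** We now have $E\subset F$. The elements $x_i,y_i$ of (1) lie in $W\otimes_kk[\mathbf X]\subset K[\mathbf X]$, and $x_iy_j\in U_F$ if and only if $i\ne j$. We show that
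$$J=(x_1D+x_2D)^{-1}$$
is not $v$-finite.

We first locate $J$. No nonzero form vanishes at $e$, so $V_i$ is the whole dual space of $P_{d_i}$. Thus $x_i=\sum_\mu\mu(e)w_{i,\mu}$, where $\mu$ runs over the monomials of degree $d_i$ and the $w_{i,\mu}$ are distinct members of a basis of $W$. The coefficient for $\mu=Z_0^{d_i}$ is $1$. Hence $x_1$ and $x_2$ are nonassociate prime elements of $\operatorname{Sym}_k(W)[\mathbf X]$. The equality $(x_1)\cap(x_2)=(x_1x_2)$ persists in the flat extension $K[[t]][\mathbf X]$ of this ring. Therefore $J\subset K[[t]][\mathbf X]$.

Let $g=g_0+g_1t+\cdots\in J$, with coefficients in $K[\mathbf X]$. Since $g_0x_1,g_0x_2\in F$ and $x_1,x_2$ are independent over $F$, we have $g_0=0$. Then $g_1x_1,g_1x_2\in U_F$, so $g_1\in W_F$ by $(*)$. By Lemmas 1.5(2) and 1.3, $g_1$ lies in $0\oplus V(e)$. It is therefore a finite $F$-linear combination of the $y_j$, and $x_ig_1\in U_F$ for all large $i$. By (2), it follows that $x_ig\in D$ for all large $i$.

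Suppose that $J=I_v$ with $I$ finitely generated. By the previous paragraph, $x_iI\subset D$ for some $i\ge3$, and hence $x_iJ\subset D$. But $ty_i\in J$ and $tx_iy_i\notin D$, a contradiction. ◇

**Proof of Theorem 2.1.** For $m\le n$, equation (2) and Lemma 2.3 exhibit $R[\mathbf X]$ as the intersection of a Mori domain and a Noetherian domain. So $R[\mathbf X]$ is Mori. The case $m>n$ is Lemma 2.4. ◇

The case $n=0$ answers our second question. With Roitman's theorem for uncountable fields [9, 10], it takes the following form.

**Corollary 2.5.** *Let $k$ be a field. There is a one-dimensional local Mori domain $R$ containing $k$, with $R[X]$ not Mori, if and only if $k$ is countable.* ◇

**Remark 2.6.** Kim [8] recently constructed a GCD domain whose polynomial ring is coherent in one indeterminate but not in two. Over a GCD domain, the intersection of two principal ideals of any polynomial ring is still principal. In Theorem 2.1, finiteness already fails for such an intersection: for $m>n$, the ideal
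$$t^2x_1D\cap t^2x_2D=t^2x_1x_2J$$
is not even $v$-finite.
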